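\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\centerline{\bf #1}\medskip}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}
\newcommand{\C}{\mathcal C}
\newcommand{\R}{\mathbb R}
\begin{document}
\title{The entropy created by a single diffuse reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isolated gas conserves its Gibbs entropy, so any increase must come from outside. It is shown that very little is needed. Take any number of hard, nearly spherical molecules in a vessel with dispersing walls. For almost every shape of the molecules and the walls, one random reflection of one molecule, after a long period of isolation, erases everything but the constants of the motion. The only proviso is that the gas does not split into groups that never collide with each other. The law of relaxation for small accommodation coefficient follows, with an explicit entropy curve for Joule's expansion. The curve is exact if the isolated gas is ergodic. In two dimensions it holds without that hypothesis, up to an error that vanishes with the size of the molecules.
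\end{abstract}

\head{1.~Introduction}

When $N$ molecules expand freely into twice their volume, the thermodynamic entropy rises by about $N\log2$, while Liouville's theorem keeps the Gibbs entropy constant. An old proposal, going back to Borel [2] and Blatt [3], attributes the increase to uncontrolled influences from outside. De Hemptinne [1] applied it to Joule's experiment. He distinguished a Hamiltonian step, which spreads the gas at constant entropy, from a stochastic step at the wall, which creates the entropy, and he let the slower step set the rate. His argument is qualitative. It neither proves that the wall brings about equilibrium nor says how much the wall has to do.

Rigorous work has taken two directions. Convergence to a stationary state is known for certain soft potentials with thermal walls [4], and for linear systems in which one particle is disturbed at random [5]. These results use an unlimited number of random events. For isolated gases, growth of Boltzmann's entropy has been established in the limit of many particles, for the ideal gas [6] and for dilute hard spheres [7]. There the Gibbs entropy stays constant.

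The present paper determines the Gibbs entropy of an interacting gas as a function of time, when the two steps are well separated. One might expect that each molecule has to be randomized at least once. In fact the first random reflection does all the work, whatever the value of $N$.

\head{2.~Joule's experiment}

Let $d\ge2$, $N\ge1$ and $D=dN$. The vessel is built from fixed convex bodies $B_1,\dots,B_r\subset\R^d$, which may overlap and may be pictured as the atoms of the wall. The molecules have unit mass and move without rotating. Their centres obey $q_i-q_j\notin B_0$, where $B_0$ is a further convex body, a ball in the case of hard spheres. Each body has the form $B_b=\{F_b\le0\}$, with $F_b$ smooth, uniformly convex and somewhere negative, and $F_0$ is even. The centres move in a bounded component $\Omega$ of the complement of $B_1\cup\dots\cup B_r$. At each point of $\partial\Omega$ the normals of the surfaces through that point are assumed linearly independent.

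The results concern almost every small deformation of these bodies. Fix a smooth compactly supported function $\chi$ equal to $1$ on $[-1,1]^d$, and add to $F_b$ the function
\begin{equation}
h_b(z)=\varepsilon\sum_{\ell=1,\frac12,\frac14,\dots}\ \sum_{z_0\in\ell\mathbb Z^d}\ell^5\,(\chi\,p_{b,\ell,z_0})\Big(\frac{z-z_0}{\ell}\Big).
\end{equation}
For $b=0$ add $h_0(z)+h_0(-z)$. The $p_{b,\ell,z_0}$ are polynomials of degree at most two, with independent coefficients uniform on $[-1,1]$. The $C^4$ norm of $h_b$ is $O(\varepsilon)$, and $\varepsilon>0$ is any number so small that the assumptions above persist. ``Almost every shape'' refers to this probability law. The shape is drawn once and then frozen, and $F_b$, $B_b$, $\Omega$ now denote the deformed objects.

Let $Q\subset\Omega^N$ be the set of allowed configurations, assumed non-empty. With elastic collisions the isolated gas is a billiard flow $\Phi_t$ on the energy shell $M=Q\times S^{D-1}$. It preserves the microcanonical probability $\mu$. Write $U_tf=f\circ\Phi_{-t}$, and let $P$ be the conditional expectation onto the invariant functions, that is, onto the constants of the motion.

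Let $\C\subset M$ be the set of states for which the molecules cannot be divided into two groups that never collide with each other. It is invariant, and it has positive measure as soon as one regular trajectory links all the molecules. Outside $\C$, a molecule cannot influence the group to which it does not belong.

Let $\Sigma$ be the set of states just after a collision. It carries the flux measure $\nu$, normalized by $d\mu=d\nu\,dt$. Choose any part of the wall of positive area as the \emph{active} part, and let $\Gamma\subset\Sigma$ be the set of collisions with it. Two states just after a wall collision lie in the same \emph{fibre} if they differ only in the direction of motion of the molecule at the wall. Let $\nu_x$ be the normalized flux on the fibre of $x$, which is the cosine law. A \emph{diffuse reflection} redraws that direction. It acts on densities on $\Gamma$ by
\[
Kg(x)=\int\kappa(x,x')\,g(x')\,\nu_x(dx'),\qquad\kappa\ge0,\quad K1=K^*1=1 .
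\]
Lambert's law is $\kappa=1$, but the deflection may also be arbitrarily small. No energy is exchanged.

\stat{Theorem 1}{For almost every shape the following holds, for every $\Gamma$ and $K$. If $g$ is bounded, vanishes outside $\C$ and satisfies $Pg=0$, then
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\|K\,U_tg\|^2_{L^2(\Gamma,\nu)}\,dt=0 .
\end{equation}}

The restriction of $U_tg$ to $\Gamma$ is well defined for almost every $t$. The theorem says that two ensembles on $\C$ with the same projection $P$ become indistinguishable, by any measurement on all $N$ molecules, after one late diffuse reflection. No assumption is made on the density of the gas, and chaos is not assumed.

Formula (2) resembles the RAGE theorem, which underlies the theory of relaxation enhanced by mixing [8]. That theorem needs a compact operator. Here $K$ is far from compact, since it touches only $d-1$ of the $2D-2$ variables.

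\head{3.~Mechanism}

The \emph{type} of a collision names the two molecules, or the molecule and the wall body, that take part. Its \emph{point} is $y=q_i-q_j\in\partial B_0$ or $y=q_i\in\partial B_b$. Points of $\partial B_0$ are identified with their negatives, and points on different surfaces count as different and far apart. The point of the $k$th collision is written $y_k$. Tangential and multiple collisions affect a null set of trajectories, which is discarded.

A variation $\xi=(\delta q,\delta v)$ tangent to $\Sigma$ is carried from collision to collision, and displaces the collision point by $\delta y$. In a flight of duration $t$, $\delta v$ is constant and $\delta q$ gains $t\,\delta v$ plus a multiple of $v$. At a collision, $v$ is reflected in the normalized gradient of $q\mapsto F_b(y)$. Differentiating this law gives, for any two variations,
\begin{equation}
\delta\tilde q\cdot\delta v^+=\delta\tilde q\cdot\delta v^-+\gamma\,H(\delta y,\delta\tilde y).
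\end{equation}
Here $H>0$ is the Hessian of $F_b$ at $y$, and $\gamma>0$ depends only on $v$ and $\nabla F_b(y)$. If $\delta y=0$, then $\delta v$ is simply reflected. It follows that $\delta q\cdot\delta v$ never decreases, and that the symplectic form
\[
\omega(\xi,\tilde\xi)=\delta q\cdot\delta\tilde v-\delta v\cdot\delta\tilde q
\]
is conserved.

The support of one term of (1) will be called a \emph{cell}. Its \emph{core} is the open cube $z_0+(-\ell,\ell)^d$, on which the term is a quadratic polynomial $p$. At each scale every point lies in some core. For $b=0$ a cell is identified with its mirror image, and only cells small enough to be disjoint from that image are used.

\stat{Lemma 1}{Fix an initial state, a cell, a type, an integer $m\ge1$, and all terms of (1) except that of the cell. Consider those $p$ for which collision $m$ has the given type, lies in the core, and is the first collision in the cell. For these $p$ the motion before collision $m$ is the same, so the collision point lies on a fixed line $z(u)=z(0)+ue$ with $|e|=1$. Let $G$ and $H$ be the gradient and Hessian of $F_b$ at the collision point $z(u)$. Then $p\mapsto(u,G,H)$ is injective, and Lebesgue measure on the coefficients of $p$ is
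\begin{equation}
dp=|e\cdot G|\;du\,dG\,dH .
\end{equation}}

\pf Two shapes that agree outside the cell give the same trajectory until one of them produces a collision in the cell. This proves the first assertion. On the core $F_b=F+p$ with $F$ fixed. The polynomial $p$ is determined by its value $-F(z(u))$ and its first two derivatives at $z(u)$, so the map is injective. With the other coefficients fixed, the constant term of $p$ is a function of $u$ with derivative $-e\cdot G$. Passing from the linear and quadratic coefficients to $G$ and $H$ is a shear. \eop

In particular, given the collision point, the normal $G/|G|$ has a density.

\stat{Lemma 2}{For every shape, almost every trajectory has pairwise distinct collision points. For almost every initial state, the law of the first $m$ normals under (1) is absolutely continuous.}

\pf Let $k<m$. Consider the variations with $\delta q=0$ and $\delta v\perp v$ just after collision $k$. They have $\delta y_k=0$. For the non-zero ones $\delta q\cdot\delta v$ becomes positive and stays so. The map from $\delta v$ to the value of $\delta q$ at collision $m$ is therefore injective, and it is onto because both spaces have dimension $D-1$. Hence some of these variations have $\delta y_m\ne0$, and the set where $y_m=\pm y_k$ is null.

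The second assertion follows by induction on $m$. The point $y_m$ lies in the core of a cell that contains no earlier collision point, and there are countably many cells. By Lemma 1, varying the polynomial of that cell leaves the earlier normals unchanged and gives the last one a density. \eop

A variation is \emph{neutral} on a stretch of trajectory if $\delta v=0$ throughout. By (3), it is described by a vector $X\in\R^D$, equal to $\delta q$ up to a multiple of $v$, that is reflected like $v$ and satisfies
\begin{equation}
X_{\rm rel}\wedge v_{\rm rel}=0
\end{equation}
at each collision. Here $X_{\rm rel}=X_i-X_j$ for a pair and $X_{\rm rel}=X_i$ at the wall. The stretch is \emph{sufficient} if only multiples of $v$ satisfy these conditions. The next proof follows the idea of Sim\'anyi and Sz\'asz [9] of treating (5) algebraically for generic parameters.

\stat{Lemma 3}{For almost every shape, almost every trajectory in $\C$ has a sufficient stretch.}

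\pf Fix a list of types, and regard the initial velocity and the normals as free variables. The conditions (5) are linear in $X$, with coefficients analytic in these variables. The dimension of their solution space is thus minimal outside a null set. By Lemma 2, actual trajectories almost surely have the minimal dimension. It is enough to find one choice of the variables that gives dimension one.

Almost every trajectory meets the wall, since otherwise the centre of mass would leave a bounded set. By recurrence, for almost every state of $\C$ there are a connected graph of pair types and a wall type, all of which occur infinitely often. Call a \emph{round} a stretch containing all these types, and take a list of $2D$ consecutive rounds.

Suppose that, at the start of two consecutive rounds, the $v_j$ are distinct and non-zero. Let $X$ satisfy (5) during these rounds for every choice of their normals. We show that $X$ is a multiple of $v$. At any collision the normal can be chosen orthogonal to both $v_{\rm rel}$ and $X_{\rm rel}$, so that nothing changes. Call this choice \emph{idle}. Making all collisions idle gives $X_{\rm rel}=\beta\,v_{\rm rel}$ for each type, with a number $\beta$ depending on the type.

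Now take a pair type with number $\beta$, and a different type with number $\beta'$ that shares the molecule $j$ with it. Let $w\neq0$ be the velocity of $j$ relative to its partner in the second type. Make all collisions idle except one of the first type in the first round. It changes $v_j$ by a vector $\zeta$, which can be chosen not parallel to $w$, and it changes $X_j$ by $\beta\zeta$. In the second round (5) gives
\[
0=(\beta'w+\beta\zeta)\wedge(w+\zeta)=(\beta'-\beta)\,w\wedge\zeta .
\]
All the numbers are therefore equal. The components of $X-\beta v$ agree along the graph, and one of them vanishes because of the wall type. Hence $X=\beta v$.

Consequently, any $X$ not parallel to $v$ violates (5) for a non-empty open set of normals in the two rounds. Almost every choice of normals leaves the velocities distinct and non-zero, by analyticity, since the idle choice does. Each pair of rounds can thus be made to lower the dimension until it equals one. \eop

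Consider now \emph{pairs} $(x,x')$ in a common fibre, anywhere on the wall, with the measure
\[
\lambda(dx,dx')=\nu(dx)\,\nu_x(dx') .
\]
Let $i$ be the molecule at the wall, and count its present collision as number $0$ of both trajectories. To apply Fubini's theorem, label a pair by the direction of $y_0$ from a fixed point inside the wall body, together with the other positions and all the velocities. For a given label, the pair does not depend on the polynomial of a cell that avoids $y_0$.

\stat{Lemma 4}{For almost every shape and almost every pair with $x\in\C$, all but finitely many collision points of $x$ are not collision points of $x'$.}

\pf Call a collision of $x$ \emph{private} if its point is not a collision point of $x'$, and declare collision $0$ private. The \emph{predecessors} of a collision are the last earlier collisions of its participants. We claim that almost surely a collision with a private predecessor is private. The lemma follows, because in $\C$ each edge of a connected graph recurs, so that every molecule is eventually reached.

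Let $m$ be the first exception, with $y_m(x)=y_{m'}(x')$. Let $k$ be the last of its private predecessors, and $j$ the molecule common to $k$ and $m$. Fix these indices and the types of the first $m$ collisions; there are countably many choices.

If collision $m$ involves a second molecule, the line of that molecule is not influenced by collision $k$. Indeed, its predecessor is not $k$ itself, since by convexity two molecules cannot collide twice with no other collision of either in between. Nor is its predecessor linked to $k$ by a chain of predecessors, since it would then be private and later than $k$.

Suppose $k\ge1$. By Lemma 2 and the privacy of $k$, some cell has $y_k$ in its core and contains no other of the points $y_0,\dots,y_m$ and none of the collision points of $x'$ up to number $m'$. Vary its polynomial within the event considered, keeping $u$ fixed. The point $y_{m'}(x')$ and the line of the second molecule do not change. Molecule $j$ leaves a fixed place at a fixed time, and by Lemma 1 its velocity has a density on a sphere. In order that $y_m=\pm y_{m'}(x')$, this velocity must lie on one of two fixed straight lines. That has probability zero. If $k=0$, fix the shape and $x'$, and argue in the same way with the initial direction of molecule $i$. \eop

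\head{4.~Irreversibility}

The gas is a semi-dispersing billiard with bounded flights and $C^4$ faces that meet pairwise transversally. In such a billiard, almost every trajectory with a sufficient stretch has non-zero Lyapunov exponents for the collision map [10,\,11]. The theory of Katok and Strelcyn [12] then applies; see also [10,\,13,\,14]. By Lemma 3 it gives the following, for almost every shape.

\begin{itemize}
\item[(A)] Up to a null set, $\C$ is a countable union of ergodic components of positive measure. The flow is mixing on each of them.
\item[(B)] Almost every $x\in\Sigma\cap\C$, called \emph{regular}, has a local stable manifold $W(x)\subset\Sigma$ of dimension $D-1$. Trajectories starting on it have the same types of collisions as that of $x$ and approach it at a uniform exponential rate. Its tangent space $E(x)$ consists of the exponentially decaying variations, and is Lagrangian for $\omega$.
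\item[(C)] The stable manifolds are absolutely continuous. First, if $A\subset\Sigma\cap\C$ is measurable, then $A\cap W(x)$ has positive volume in $W(x)$ for almost every $x\in A$. Second, let $Z$ be a null set that contains $W(x)$ whenever it contains the regular point $x$, and let $\psi$ be a $C^1$ map from a manifold into $\Sigma$. Then the points which $\psi$ sends to a regular point $x$ of $Z$, transversally to $E(x)$, have volume zero.
\end{itemize}

The local ergodic theorem for billiards is not used.

Mixing alone does not give (2), because the pairs form a null subset of $\Sigma\times\Sigma$. The missing fact is that the two stable spaces of a pair are in general position. Let $\pi(x)=(q,(v_j)_{j\ne i})$ be the projection along the fibres.

\stat{Lemma 5}{For almost every shape and almost every pair in $\C\times\C$, the spaces $d\pi\,E(x)$ and $d\pi\,E(x')$ together span the tangent space at $\pi(x)$.}

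\pf Suppose that this fails on a set of shapes and pairs of positive measure.

\smallskip\noindent\emph{Step 1: a common stable variation.} Some non-zero covector
\[
\sum_ja_j\cdot dq_j+\sum_{j\ne i}b_j\cdot dv_j ,
\]
with $a_i$ tangent to the wall, annihilates both spaces. Its pull-back to $x$ is $\omega(\xi,\cdot)$, where
\[
\delta q_i=0,\qquad\delta q_j=b_j,\quad\delta v_j=-a_j\quad(j\ne i),
\]
and $\delta v_i$ equals $-a_i$ plus the multiple of the wall normal required by $v\cdot\delta v=0$. Define $\xi'$ at $x'$ by the same formulas. Since the stable spaces are Lagrangian, $\xi\in E(x)$ and $\xi'\in E(x')$. Also $d\pi\,\xi=d\pi\,\xi'$, so $(\xi,\xi')$ is tangent to the manifold of pairs. Finally, any two such couples at $(x,x')$ satisfy
\begin{equation}
\omega(\xi,\tilde\xi)=\omega(\xi',\tilde\xi'),
\end{equation}
because molecule $i$ contributes to neither side.

\smallskip\noindent\emph{Step 2: a collision that feels it.} The variation $\xi$ has $\delta y_k\neq0$ for infinitely many $k$. Otherwise $|\delta v|$ would eventually be constant, hence zero since $\xi$ decays. The length of the component of $\delta q$ orthogonal to $v$ would then be constant, hence zero too, and $\xi$ would vanish. By Lemma 4 there is therefore a private collision $m\ge1$ with $\delta y_m\ne0$. We may assume that $m$ and its type are the same on the whole set.

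\smallskip\noindent\emph{Step 3: its point is not approached quickly.} Almost everywhere on the set, $|y_m(x)-y_k(x')|\ge k^{-3}$ for all large $k$. To see this, let $Y_W$ be the manifold of pairs with $x'$ in a given local stable manifold $W$. The vector $(\xi,\xi')$ is tangent to $Y_{W(x')}$, so $y_m$ has non-zero differential there. If the assertion failed with positive measure, then by (C) it would fail on a set of positive volume in some $Y_W$. On $Y_W$ the point $y_k(x')$ stays exponentially close to a fixed point $z_k$. Near a point where $dy_m\ne0$, the set $\{|y_m-z_k|\le2k^{-3}\}$ has volume $O(k^{-3})$. The Borel--Cantelli lemma gives a contradiction. The same argument on $W(x)$ gives $|y_m(x)-y_k(x)|\ge k^{-3}$ for large $k$.

Combine this with Lemma 2 and the privacy of $m$, and decompose the set into countably many parts. We obtain a set $\mathcal B$ of positive measure, constants $C,c>0$ and a vector $\eta\neq0$ with the following properties. On $\mathcal B$ one can choose $(\xi,\xi')$ so that its images at the $k$th collisions satisfy
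\begin{equation}
|\xi_k|+|\xi'_k|\le Ce^{-ck},\qquad|\delta y_m-\eta|\le|\eta|/3 .
\end{equation}
Moreover $\gamma\ge1/C$ at collision $m$, and every other collision of either trajectory, with number $k\ge0$, has its point at distance at least $(1+k)^{-3}/C$ from $y_m(x)$.

\smallskip\noindent\emph{Step 4: varying the curvature.} This step adapts the idea of Wegner's estimate for random operators [15]. Fix a label and a small scale $\ell$. Take a cell of that scale with $y_m$ in its core. On $\mathcal B$ no other collision of either trajectory falls in the cell up to number $L$, where $L\ge c_1\ell^{-1/3}$ and $c_1>0$ is a constant.

Fix all other terms of (1). Consider two polynomials for which the shape and the pair belong to $\mathcal B$, with the same $u$ and $G$, and with Hessians $H$ and $H+sI$. Let $(\xi,\xi')$ and $(\tilde\xi,\tilde\xi')$ be the corresponding couples, each propagated with its own shape. The two shapes give the same trajectories up to collision $L$. They also give the same linearized motion, except at collision $m$ of $x$. By (3),
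\[
\omega(\xi_L,\tilde\xi_L)=\omega(\xi,\tilde\xi)+\gamma s\,\delta y_m\cdot\delta\tilde y_m,\qquad
\omega(\xi'_L,\tilde\xi'_L)=\omega(\xi',\tilde\xi') .
\]
Subtract and use (6). By (7), $\delta y_m\cdot\delta\tilde y_m\ge2|\eta|^2/9$, and both left sides are $O(e^{-2cL})$. Hence $s=O(e^{-2cL})$.

The variables $u,G,H$ range over bounded sets. By (4), the polynomials in question therefore have Lebesgue measure $O(e^{-2cL})$. The density of $p$ and the number of relevant cells are bounded by powers of $1/\ell$. For the given label, the probability of $\mathcal B$ is thus at most a power of $1/\ell$ times $\exp(-2cc_1\ell^{-1/3})$. This tends to zero with $\ell$, so $\mathcal B$ is null, a contradiction. \eop

A form of Hopf's argument now shows that the two members of a pair have independent futures. Write $\mu_x$ for the normalized measure of the ergodic component of $x$.

\stat{Lemma 6}{For almost every shape and almost every pair in $\C\times\C$, the time averages along $(\Phi_tx,\Phi_tx')$ converge weakly to $\mu_x\otimes\mu_{x'}$.}

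\pf Let $\mathcal G$ be the set of all $(x,x')\in\C\times\C$, not necessarily in a common fibre, whose time averages converge to a product of two of the measures in (A). Such products are ergodic, by mixing, so $\mathcal G$ has full measure. The products are invariant under the maps $\Phi_s\times\Phi_{s'}$, which are continuous almost everywhere. Hence $\mathcal G$ is invariant under separate shifts of time, and it has full $\nu\otimes\nu$-measure in $(\Sigma\cap\C)^2$. By (B), membership of $\mathcal G$ is also unaffected when either point moves along its stable manifold.

Suppose that the pairs outside $\mathcal G$ at which Lemma 5 holds had positive $\lambda$-measure. By (C) they would have positive volume in some $Y_W$. We may take $W=W(x_0')$ with $x_0'$ typical, so that
\[
Z=\{x\in\Sigma\cap\C:(x,x_0')\notin\mathcal G\}
\]
is null. This set contains the stable manifolds of its regular points. The map $\psi(x,x')=x$ sends the pairs in question from $Y_W$ into $Z$. The range of $d\psi$ is $(d\pi)^{-1}d\pi\,E(x')$, which is transversal to $E(x)$ by Lemma 5. This contradicts (C). \eop

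\noindent{\it Proof of Theorem 1.} We have
\[
\|KU_tg\|^2_{L^2(\Gamma,\nu)}=\int g(\Phi_{-t}x)\,g(\Phi_{-t}x')\,\kappa_2(x,x')\,d\lambda ,
\]
where $\kappa_2\ge0$ is the kernel of $K^*K$ and is $\lambda$-integrable. Only pairs in $\C\times\C$ contribute. Time reversal preserves the fibres and $\lambda$, so Lemma 6 holds for the past as well. Approximate $g$ in $L^1(\mu)$ by uniformly bounded continuous functions, and control the error with Birkhoff's theorem for $x$ and for $x'$ separately. It follows that for almost every pair the time average of $g(\Phi_{-t}x)g(\Phi_{-t}x')$ tends to $Pg(x)\,Pg(x')=0$. Dominated convergence gives (2). \eop

\head{5.~Entropy}

Let each collision with the active part of the wall be followed by a diffuse reflection with probability $\alpha$, the accommodation coefficient. The resulting chain of collisions preserves the finite measure $\nu$. The motion is therefore almost surely defined for all times and preserves $\mu$. Densities with respect to $\mu$ evolve by positive operators $V_t$, which contract $L^1$ and $L^\infty$ and satisfy $V_t1=1$. The Gibbs entropy, measured from its equilibrium value, is
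\[
S(f)=-\int f\log f\,d\mu .
\]

Let $\rho(x)$ be the long-time rate of collisions with the active part along the isolated trajectory of $x$. It is a constant of the motion. For a bounded probability density $f$, put
\[
f_\tau=1+e^{-\rho\tau}(f-1),\qquad R(f)=\|Pf-1\|_1+\|1_{M\setminus\C}\,(f-Pf)\|_1 .
\]

\stat{Theorem 2}{For almost every shape, every $\Gamma$ and $K$, every bounded probability density $f$ and every $\tau\ge0$,
\begin{equation}
\limsup_{\alpha\to0}\ \|V_{\tau/\alpha}f-U_{\tau/\alpha}f_\tau\|_1\le2R(f).
\end{equation}
If $R(f)=0$, then $S(V_{\tau/\alpha}f)\to S(f_\tau)$. In general the limiting error in the entropy tends to zero with $R(f)$, for a given bound on $f$.}

\pf Put $g=1_\C(f-Pf)$, so that $\|f-1-g\|_1\le R(f)$. Let $J_t(x)$ be the number of collisions with the active part during the time $t$ preceding $x$ in the isolated motion. Trajectories without a diffuse reflection contribute $(1-\alpha)^{J_t}U_tg$ to $V_tg$. Decompose the others according to their first diffuse reflection, and use that the later evolution contracts $L^1$. This gives
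\begin{equation}
\big\|V_tg-(1-\alpha)^{J_t}U_tg\big\|_1\le\alpha\int_0^t\big\|K\big[(1-\alpha)^{J_s}U_sg\big]\big\|_{L^1(\Gamma,\nu)}\,ds .
\end{equation}

Take $t=\tau/\alpha$. By Birkhoff's theorem $J_s=\rho s+o(s)$, almost everywhere for $\mu$ and for $\nu$. Hence $(1-\alpha)^{J_s}$ may be replaced by $e^{-\alpha s\rho}$ on both sides of (9), with an error that vanishes as $\alpha\to0$. Approximate $\alpha s\in[0,\tau]$ by a step function with finitely many values $\tau'$. Since $\rho$ is invariant, each function $e^{-\tau'\rho}g$ satisfies the hypotheses of Theorem 1. The right side of (9) therefore tends to zero, and
\[
\|V_{\tau/\alpha}g-U_{\tau/\alpha}(e^{-\rho\tau}g)\|_1\to0 .
\]
Replacing $g$ by $f-1$ changes each of the two terms by at most $R(f)$, which proves (8). The statements on the entropy follow because $U_t$ conserves $S$ and the function $z\log z$ is uniformly continuous on bounded intervals. \eop

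It remains to estimate $R(f)$. In Joule's experiment $f=1_A/a$, where $A$ is the set of states with all centres in a given part of $\Omega$ of positive volume, and $a=\mu(A)>0$.

\stat{Theorem 3}{(i) If the isolated gas is ergodic, then $\rho=\nu(\Gamma)$ and $R(f)=0$ for every $f$.

(ii) Let $d=2$, fix $N$ and the shape, and replace $B_0$ by $\sigma B_0$. With no hypothesis of ergodicity, Joule's initial state satisfies $R(f)\to0$ as $\sigma\to0$.}

By Fubini's theorem, Theorem 2 applies for almost every shape and almost every $\sigma$.

\medskip
\pf (i) Here $Pf=1$ and $\rho$ is constant. The set of pairs of molecules that collide is almost everywhere the same, so it is invariant under relabelling. For $N\ge2$ it is not empty, because $Q$ has a boundary inside the connected set $\Omega^N$. Hence $\C$ has full measure.

(ii) Consider the flow of any group of molecules on its whole phase space, with all energies and a Maxwellian weight. This flow has no non-zero eigenfrequency. Indeed, an eigenfunction of frequency $\varpi\neq0$ gives, on the shell $|v|=s$, an eigenfunction of the unit-speed flow with frequency $\varpi/s$. That is possible for only countably many $s$. The invariant functions of a product of two flows are spanned by products of eigenfunctions with opposite frequencies. It follows that
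\begin{quote}
$(*)$ a function invariant under a product of such flows is invariant under each factor separately.
\end{quote}

The billiard of one point in the planar dispersing table $\Omega$ is ergodic [16,\,17]. By $(*)$, the constants of the motion of $N$ non-interacting points are functions of their speeds. Joule's density depends on positions only, so its time averages under the ideal gas flow tend to $1$ in $L^1$.

On a fixed time interval $[0,T]$, the true motion coincides with the ideal one outside a set whose measure vanishes with $\sigma$. Since $P$ is a contraction and $PU_t=P$,
\[
\|Pf-1\|_1\le\Big\|\frac1T\int_0^TU_{-t}f\,dt-1\Big\|_1 .
\]
Letting first $\sigma\to0$ and then $T\to\infty$ gives $\|Pf-1\|_1\to0$.

Finally, $\mu(M\setminus\C)\to0$. The argument is related to the product-flow arguments of [14]. Divide the molecules into two groups, and consider the states whose independent motions never produce an overlap between the groups. By $(*)$, this set is invariant, up to null sets, when one group is shifted in time. For almost every such state, the \emph{paths} of two molecules from different groups therefore never meet, even at different times.

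In the ideal gas, however, almost every path is dense in position and direction. In the plane any two such paths cross within a finite time. For $T$ large and $\sigma$ small, all the true paths thus cross one another within $[0,T]$, outside a set of arbitrarily small measure. This proves that $\mu(M\setminus\C)\to0$. As $f$ stays bounded, $R(f)\to0$. \eop

In case (i), put $\theta=e^{-\rho\tau}$. For Joule's experiment the entropy at time $\tau/\alpha$ tends to
\begin{equation}
S(f_\tau)=-\big(\theta+a(1-\theta)\big)\log\Big(1-\theta+\frac\theta a\Big)-(1-a)(1-\theta)\log(1-\theta).
\end{equation}
The density $f_\tau$ is a mixture of $f$ and of equilibrium. Its entropy exceeds the weighted mean of their entropies by at most $\log2$. Since $S(f)=\log a$,
\[
0\le\big[S(f_\tau)-S(f)\big]-(1-e^{-\rho\tau})\log\frac1a\le\log2 .
\]
For small molecules expanding into twice their volume, $\log(1/a)$ is close to $N\log2$.

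The weight $\theta$ is just the probability that no diffuse reflection has yet occurred anywhere in the vessel. That part of the ensemble evolves as in isolation whatever the wall law, so it cannot be removed. All the rest is in equilibrium.

\head{6.~Conclusion}

For almost every shape, the two steps described in [1] can be separated exactly. The Hamiltonian step creates no entropy, but it makes the ensemble so sensitive that a single deflection of a single molecule removes all that is not conserved. The wall need not exchange energy, and the outcome does not depend on the size of the deflection. When the wall step is the slow one, the relaxation time is the waiting time for the first diffuse reflection.

Theorems 1 and 2 assume nothing about the dynamics. The exact curve (10) assumes ergodicity, which is not proved here. Without it, (8) holds with an error that has been shown to be small only for small molecules in the plane. The limit $\alpha\to0$ is taken at fixed $N$, with no estimate of how small $\alpha$ must be. Molecules arbitrarily close to spheres are covered, but exact spheres belong to the null set about which nothing is asserted.

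\head{References}

{\small
\begin{enumerate}
\item[{[1]}] X. de Hemptinne, The ambiguous meaning of irreversibility, arXiv:chao-dyn/9502004 (1995).
\item[{[2]}] E. Borel, {\it Introduction g\'eom\'etrique \`a quelques th\'eories physiques}, Gauthier-Villars (1914).
\item[{[3]}] J. M. Blatt, Prog. Theor. Phys. {\bf 22} (1959) 745.
\item[{[4]}] S. Goldstein, C. Kipnis and N. Ianiro, J. Stat. Phys. {\bf 41} (1985) 915.
\item[{[5]}] A. A. Lykov and V. A. Malyshev, arXiv:1503.04531 and arXiv:1812.08242.
\item[{[6]}] S. Chakraborti, A. Dhar, S. Goldstein, A. Kundu and J. L. Lebowitz, Entropy growth during free expansion of an ideal gas, arXiv:2109.07742.
\item[{[7]}] Y. Deng, Z. Hani and X. Ma, Long time derivation of the Boltzmann equation from hard sphere dynamics, arXiv:2408.07818.
\item[{[8]}] P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v s, Ann. of Math. {\bf 168} (2008) 643.
\item[{[9]}] N. Sim\'anyi and D. Sz\'asz, Ann. of Math. {\bf 149} (1999) 35.
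\item[{[10]}] Ya. G. Sinai and N. I. Chernov, Russian Math. Surveys {\bf 42}:3 (1987) 181.
\item[{[11]}] C. Liverani and M. P. Wojtkowski, Dynamics Reported {\bf 4} (1995) 130.
\item[{[12]}] A. Katok and J.-M. Strelcyn, {\it Invariant Manifolds, Entropy and Billiards; Smooth Maps with Singularities}, Lecture Notes in Math. 1222, Springer (1986).
\item[{[13]}] N. I. Chernov and C. Haskell, Ergodic Theory Dynam. Systems {\bf 16} (1996) 19.
\item[{[14]}] N. Sim\'anyi, The complete hyperbolicity of cylindric billiards, Ergodic Theory Dynam. Systems {\bf 22} (2002) 281.
\item[{[15]}] F. Wegner, Z. Phys. B {\bf 44} (1981) 9.
\item[{[16]}] Ya. G. Sinai, Russian Math. Surveys {\bf 25}:2 (1970) 137; L. A. Bunimovich and Ya. G. Sinai, Math. USSR Sbornik {\bf 19} (1973) 407.
\item[{[17]}] J. De Simoi and I. P. T\'oth, An expansion estimate for dispersing planar billiards with corner points, Ann. Henri Poincar\'e {\bf 15} (2014) 1223.
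\end{enumerate}}

\end{document}
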